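# Completeness of nonadaptive trial designs under time trends

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive allocation can make a multi-arm trial more efficient when the outcome distributions are constant in time. We ask whether any of this gain can be guaranteed when they drift and the target is the average parameter over the enrollment period. Earlier work compared adaptive and nonadaptive designs for one task, best-arm selection, and only up to constants in the error exponent and a factor equal to the number of arms. We show that nonadaptive designs form an asymptotically complete class. In a regular parametric model, every adaptive protocol has a nonadaptive counterpart whose worst-case risk over trends is no larger, up to an arbitrarily small error. This holds for all bounded losses and local values of the target simultaneously. One change point of size a large multiple of $n^{-1/2}$ suffices, and for Gaussian outcomes there is an exact finite-sample version. We then determine the sample size of best-arm selection against an oblivious adversary, including its leading constant. With $K$ arms and $n$ patients, the minimax expected regret of the selected arm is asymptotic to $\sqrt{K\log K/(6n)}$. The factor $\log K$, which adaptive designs remove under stationarity, is therefore necessary. Finally, equal allocation, which is large-deviation inadmissible under stationarity, is admissible under trends.

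## 1 Introduction

Investigators who compare several treatments often use early outcomes to decide which arms receive later patients. With constant outcome distributions the benefits are well understood. To select an arm within $\varepsilon$ of the best with probability $1-\delta$, equal allocation needs order $K\varepsilon^{-2}\log(K/\delta)$ patients, while median elimination needs order $K\varepsilon^{-2}\log(1/\delta)$ (Even-Dar et al., 2006). Imbens et al. (2025), answering a question of Qin (2022), showed that for $K\ge3$ arm elimination has a better error exponent than equal allocation on every Gaussian instance. Hirano and Porter (2023) and Adusumilli (2025) describe what adaptive designs can achieve in local asymptotics.

Patient populations and standards of care change during a trial, and this is a long-standing objection to adaptive allocation (Korn and Freidlin, 2011; Proschan and Evans, 2020). When the trends can differ across arms, a natural target is the mean outcome of each arm, averaged over all enrolled patients. Abbasi-Yadkori et al. (2018) studied selection of the best arm in this sense. If its advantage is $\varepsilon$, their upper bound on the error probability of equal randomization has the form $K\exp(-cn\varepsilon^2/K)$. Their lower bound for adaptive designs has the form $c\exp(-Cn\varepsilon^2/K)$. Xiong et al. (2024) and Maynard-Zhang et al. (2026) extended this analysis to linear models, where a similar gap remains.

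These bounds leave the basic question open. The gains of median elimination and of arm elimination are, respectively, a factor $K$ in the error probability and a constant in its exponent. Both fit inside the gap. To our knowledge it was not known whether either gain survives under trends, or what happens for other losses.

We answer these questions with a construction that we call *masking*. It rests on three observations:

- **A.** A trend can make the parameter of the early patients random and unrelated to the target. The remaining patients restore the prescribed average.
- **B.** Whatever the allocation rule, the log-posterior of the early parameter is quadratic, exactly or approximately. Its curvature depends on the data only through the arm sizes.
- **C.** The late patients reveal at most the difference between the target and a multiple of the early parameter. By **B**, this is a Gaussian observation of the target. By **A**, its precision was chosen without any information on the target.

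We illustrate the construction in **Example 1**.

*Design:* A trial has $K$ arms, $n$ patients, normal outcomes with unit variance, and an arbitrary allocation rule. The time-averaged means are $\theta_1,\dots,\theta_K$.

*Trend:* Draw independent $W_a\sim N(0,\tau^2)$. The first $n-1$ patients have means $W_a$, and the last has means $n\theta_a-(n-1)W_a$. Put $\gamma=(n-1)/n$.

*Information on the target:* The arm sizes $N_a$ after $n-1$ patients have a distribution that does not involve $\theta$. Given these patients, $W_a$ is normal with some mean $M_a$ and precision $N_a+\tau^{-2}$. Even exact knowledge of the last patient's means gives only $\theta_a-\gamma W_a$. Adding $\gamma M_a$ produces a normal variable with mean $\theta_a$ and precision $(N_a+\tau^{-2})/\gamma^2$. A nonadaptive trial with about $N_a$ patients on arm $a$ supplies the same information.

The trend in Example 1 is extreme, but we will see that very small trends have the same effect. Section 2 gives the general results. Section 3 treats bounded outcomes with any number of arms (**Example 2**), and Section 4 treats error exponents (**Example 3**).

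Several ingredients have precedents. Abbasi-Yadkori et al. (2018) and Maynard-Zhang et al. (2026) use a second stage to adjust the averages, in arguments that compare two fixed scenarios. Randomizing the first stage is what allows us to treat all targets and losses at once. A random prefix that is later cancelled also appears in the reduction of streaming algorithms to linear sketches (Li et al., 2014). Observation **B** underlies the result that adaptation does not help on average in linear problems (Wasilkowski and Woźniakowski, 1984). Quadratic approximation of the log-likelihood is classical (van der Vaart, 1998), and Gentile et al. (2026) use its center and curvature to simulate multi-stage trials without patient data.

## 2 Method

### 2.1 Notation

**Protocol:** A protocol $\mathcal T$ draws a random seed and assigns patients $t=1,\dots,n$ to arms $A_t\in\{1,\dots,K\}$. Each assignment can depend on the seed and on earlier outcomes. The protocol ends with a decision, such as an estimate, a test result or a selected arm. It is *nonadaptive* if the assignments depend only on the seed.

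**Scenarios:** A scenario is a path $\omega=(\theta_1,\dots,\theta_n)$ in $\Theta\subseteq\mathbb R^d$, fixed before the trial. Given the past and $A_t$, the outcome $Y_t$ has density $p_{\theta_t}(\cdot\mid A_t)$. The target is $\bar\theta=n^{-1}\sum_t\theta_t$.

**Risk:** A loss is a nonnegative function of $\bar\theta$ and the decision. Its expectation is $R(\mathcal T,\omega)$.

| Quantity | Notation |
|---|---|
| Size and relative size of the first stage | $m$, $\gamma=m/n$ |
| Seed and data of the first stage | $H$ |
| Arm sizes in the first stage | $N_1,\dots,N_K$ |
| Random first-stage parameter | $W$ |
| Center and curvature of its log-posterior | $M$, $Q$ |
| Gaussian observation of the target and its precision | $C$, $V=Q/\gamma^2$ |
| Standard normal density, CDF and upper tail | $\phi$, $\Phi$, $\bar\Phi$ |

### 2.2 Masking with Gaussian outcomes

Let $Y_t=x_{A_t}^\top\theta_t+\sigma\xi_t$. The $\xi_t$ are independent standard normal variables, $\sigma$ is known, and $x_1,\dots,x_K$ span $\Theta=\mathbb R^d$. For a target $\theta$ and a Gaussian vector $W$, the masked path is
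$$
\theta_t=W\quad(t\le m),\qquad \theta_t=\frac{\theta-\gamma W}{1-\gamma}\quad(t>m). \tag{1}
$$
Its average is $\theta$ for every value of $W$. Algorithm 1 reproduces the behavior of $\mathcal T$ under this path. It uses real patients only in step 2.

> **Algorithm 1.** Nonadaptive counterpart of a protocol $\mathcal T$.
>
> 1. Draw $W$ and simulate the first stage $H$ of $\mathcal T$. Compute $M$, $Q$ and $V=Q/\gamma^2$, and discard $W$.
> 2. Run a nonadaptive trial whose precision is at least $V$. Add noise to its estimate to obtain $C\sim N(\theta,V^{-1})$.
> 3. Simulate the remaining patients of $\mathcal T$ with parameter $(C-\gamma M)/(1-\gamma)$.
> 4. Report the decision of $\mathcal T$ on the simulated data.

**Proposition 1.** *Let $n\ge3$. For every protocol $\mathcal T$ with $n$ patients there is a nonadaptive protocol $\mathcal T'$ with at most $n+K+2$ patients such that, for every $\theta\in\mathbb R^d$ and every loss,*
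$$
R(\mathcal T',\text{constant path }\theta)\le\sup_\omega R(\mathcal T,\omega).
$$
*The supremum is over paths with average $\theta$ and at most one change point.*

Thus any lower bound for nonadaptive designs under stationarity is also a lower bound for adaptive designs under trends, at a cost of $K+2$ patients. The proofs of all propositions are in the Supplementary Material below.

### 2.3 Masking with regular models and small trends

Let $\Theta$ be open. Assume that each family $p_\theta(\cdot\mid a)$ is differentiable in quadratic mean at $\theta_0$, with score $\dot\ell_a$ and Fisher information $F_a$, and that $\sum_aF_a$ is positive definite. This covers, for example, logistic, Poisson and smooth dose-response models. Let $\mathcal D_n(h,r)$ be the set of paths with
$$
\bar\theta=\theta_0+h/\sqrt n,\qquad \max_t\|\theta_t-\bar\theta\|\le r/\sqrt n .
$$
Let $\mathcal D^1_n(h,r)$ be the subset with at most one change point. As usual in local asymptotics, protocols may depend on $\theta_0$.

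**Proposition 2.** *For every $\eta>0$ and $b<\infty$ there is $r<\infty$ with the following property. Given $r'<\infty$, for all sufficiently large $n$, every protocol $\mathcal T$ with $n$ patients has a nonadaptive counterpart $\mathcal T'$ with $n$ patients such that*
$$
\sup_{\omega\in\mathcal D_n(h,r')}R(\mathcal T',\omega)\le\sup_{\omega\in\mathcal D^1_n(h,r)}R(\mathcal T,\omega)+\eta
$$
*for all $\|h\|\le b$ and all losses with values in $[0,1]$.*

The counterpart depends on neither $h$ nor the loss. For example, it simultaneously matches the worst-case Type I error rate of $\mathcal T$ and its guaranteed power at each local alternative. Taking $r'\ge r$ gives the following consequence.

**Corollary 1.** *Fix $b$ and a sequence of losses with values in $[0,1]$. Let $R_n(r)$ be the minimax risk over the paths in $\bigcup_{\|h\|\le b}\mathcal D_n(h,r)$. Let $R_n^{\rm na}(r)$ be the same quantity for nonadaptive protocols. Then*
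$$
\lim_{r\to\infty}\limsup_{n\to\infty}\{R_n^{\rm na}(r)-R_n(r)\}=0 .
$$

## 3 A multi-arm trial with bounded outcomes

Proposition 2 keeps the number of arms fixed and has an additive error. We now allow many arms and very small error probabilities, in the setting of Abbasi-Yadkori et al. (2018). This is our **Example 2**.

### 3.1 Trial protocol and scenarios

**Scenarios:** A scenario is a fixed table of potential outcomes $y_{t,a}\in[0,1]$, and the trial observes $Y_t=y_{t,A_t}$. The mean of arm $a$ is $\mu_a=n^{-1}\sum_ty_{t,a}$.

**Trial protocol:** The protocol selects an arm $\hat A$. Its regret is $\mathrm{Reg}=\max_a\mu_a-\mu_{\hat A}$. *Equal randomization* assigns patients independently and uniformly, and selects the arm that maximizes $\sum_t(Y_t-\tfrac12)\mathbb 1\{A_t=a\}$.

### 3.2 Sample size for reliable selection

Write $k=\log K$ and $l=\log(1/\delta)$, and define
$$
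\Psi(k,l)=\begin{cases}\tfrac12\big(\sqrt k+\sqrt l\big)^2,& l\le k,\\ k+l,& l\ge k.\end{cases}
$$
The same two regimes occur in the error probability of orthogonal signals (Gallager, 1968).

**Proposition 3.** *Let $\varepsilon\to0$ and $\delta\to0$, with $K\ge2$ varying arbitrarily. Fix $c\in(0,1)$. Eventually the following hold.*

1. *If $n\ge c^{-1}K\Psi/\varepsilon^2$, equal randomization has $\Pr(\mathrm{Reg}>\varepsilon)\le\delta$ on every table.*
2. *If $n\le cK\Psi/\varepsilon^2$ and $n/(K\Psi)\to\infty$, every protocol has $\Pr(\mathrm{Reg}>\varepsilon)>\delta$ on some binary table.*

The required sample size is therefore asymptotic to $K\Psi/\varepsilon^2$. Since $\tfrac12\log(K/\delta)\le\Psi\le\log(K/\delta)$, median elimination has no analogue under trends.

### 3.3 Expected regret

**Proposition 4.** *If $K\to\infty$ and $n/(K\log K)\to\infty$, then*
$$
\inf_{\mathcal T}\ \sup_{\text{tables}}\ \mathbb E[\mathrm{Reg}]=(1+o(1))\sqrt{\frac{K\log K}{6n}} .
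$$
*Nonadaptive protocols attain this value. Independent uniform assignment, with any selection rule, has worst-case expected regret at least $(1-o(1))\sqrt{K\log K/(2n)}$.*

Under stationarity the minimax rate is $\sqrt{K/n}$ (Audibert and Bubeck, 2009; Bubeck et al., 2011). Under trends the optimal design is nonadaptive but unbalanced. It draws a uniform variable $u_a$ for each arm, allocates roughly in proportion to $u_a^2$, and selects the largest lower confidence bound. Uniform assignment needs asymptotically at least three times as many patients for the same guarantee.

## 4 A selection trial evaluated by error exponents

The preceding results compare worst cases. A design might still match equal allocation under every trend and improve on it when there is no trend. Our **Example 3** rules this out for the criterion of Imbens et al. (2025).

### 4.1 Trial protocol and scenarios

**Scenarios:** Outcomes are normal with known variance $\sigma^2$. Patient $t$ has mean vector $g(t/n)$, where $g:(0,1]\to\mathbb R^K$ is a step function with finitely many steps. We call $g$ *proper* if $\int g$ has a unique largest coordinate. Its lead over the second largest is $\Delta(g)$.

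**Trial protocol:** A sequence of protocols has exponent
$$
\mathfrak e(g)=\liminf_n-n^{-1}\log\Pr{}_g(\hat A\text{ is not the best arm}).
$$
The benchmark uses permuted blocks of size $K$ and selects the largest sample mean. Given the assignments, the sample means are independent and normal, with means $\int g+O(1/n)$ and variances $(1+o(1))K\sigma^2/n$. The benchmark's exponent is therefore $\mathfrak e_0(g)=\Delta(g)^2/(4K\sigma^2)$.

### 4.2 A comparison with equal allocation

**Proposition 5.** *If $\mathfrak e(g)\ge\mathfrak e_0(g)$ for every proper $g$, then $\mathfrak e(g)=\mathfrak e_0(g)$ for every proper $g$. If the inequality is assumed only for $g$ with at most one change point, equality still holds for every proper constant $g$.*

In particular, a design that beats equal allocation on even one stationary instance is strictly worse on some path with one change point. Wang et al. (2024) proved a related rigidity property for two stationary Bernoulli arms.

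## 5 Discussion

We showed that adaptive allocation adds nothing, to first order, to the guarantees that a trial can offer about a time-averaged parameter under unrestricted trends. The reason is that the early data can be made unrelated to the target without being uninformative about the final average. The results hold for all bounded losses in regular models, and they give exact constants for selection with many arms.

The conclusions concern the final decision of a trial with a fixed sample size. They do not address benefit to enrolled patients or early stopping. Proposition 2 is local, so it leaves room for adaptation that estimates $\theta_0$, as in Neyman allocation with unknown variances. Masking also uses trends that differ across arms, and it does not apply when all arms are known to share one additive trend. We have not determined the optimal dependence of $r$ on $\eta$ in Proposition 2.

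## Supplementary Material

Throughout, we use the fact that the assignment mechanism does not depend on the parameter. The first-stage likelihood is therefore proportional to $\prod_{t\le m}p_W(Y_t\mid A_t)$.

### S1 Proof of Proposition 1

Take $m=n-1$ and $\kappa=2/(9K)$. Let $W$ be centered normal with precision $\sigma^{-2}\kappa\sum_ax_ax_a^\top$, and use the path (1). The joint law of $(W,H)$ does not depend on $\theta$. Conjugacy gives $W\mid H\sim N(M,Q^{-1})$, where $M$ is a function of $H$ and
$$
Q=\sigma^{-2}\sum_a(N_a+\kappa)x_ax_a^\top .
$$
Put $U=\theta-\gamma W$. Then $U+\gamma M\mid H\sim N(\theta,V^{-1})$. Given $(H,U)$, the law of the remaining data depends on neither $\theta$ nor $W$. Hence Algorithm 1 reproduces exactly the law of the decision of $\mathcal T$ under the random path (1).

To implement step 2, assign $\lceil(N_a+\kappa)/\gamma^2\rceil$ real patients to arm $a$. Under the constant path $\theta$, the least squares estimator is normal with mean $\theta$ and precision at least $V$. Adding independent normal noise gives $C$. The number of patients is at most
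$$
\frac{n-1+K\kappa}{\gamma^2}+K\le\Big(n+1+\frac1{n-1}\Big)+\frac29\cdot\frac94+K\le n+K+2 .
$$
The risk of $\mathcal T'$ is thus an average of risks of $\mathcal T$ over paths with average $\theta$ and at most one change point. ∎

### S2 Proof of Proposition 2

**Step 1: the masked path.** Fix $\beta\in(0,1/2)$, to be chosen in Step 3 as a function of $\eta$ and $d$. Let $m=\lfloor(1-\beta)n\rfloor$. Choose $\tau$ with $\tau^{-2}\mathrm{Id}\preceq(\beta/K)\sum_aF_a$. Draw $W\sim N(0,\tau^2\mathrm{Id})$, put $U=h-\gamma W$, and set
$$
\theta_t=\theta_0+\frac W{\sqrt n}\quad(t\le m),\qquad\theta_t=\theta_0+\frac{U}{(1-\gamma)\sqrt n}\quad(t>m).
$$
Any value outside $\Theta$ is replaced by $\theta_0$. Without replacement the average is $\theta_0+h/\sqrt n$, and
$$
\sqrt n\,\|\theta_t-\bar\theta\|\le(\|W\|+b)/\beta .
$$
Choose $r$ so that the right side exceeds $r$ with probability at most $\eta/4$. For large $n$, the path then lies in $\mathcal D_n^1(h,r)$ with probability at least $1-\eta/4$.

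It suffices to construct $\mathcal T'$ whose decision, under any path in $\mathcal D_n(h,r')$, is within $3\eta/4$ in total variation of the decision of $\mathcal T$ under this random path.

**Step 2: the posterior is nearly Gaussian.** Define
$$
S=n^{-1/2}\sum_{t\le m}\dot\ell_{A_t}(Y_t),\qquad Q=\tau^{-2}\mathrm{Id}+\sum_a\frac{N_a}nF_a,\qquad M=Q^{-1}S .
$$
We claim that the expected total variation distance between the law of $W$ given $H$ and $N(M,Q^{-1})$ tends to zero, uniformly over protocols. It is enough to prove this along an arbitrary sequence of protocols.

Let $P_0$ be the law under the constant path $\theta_0$, and let $\pi$ be the density of $W$. Let $L_n(w)$ be the first-stage likelihood ratio of $\theta_0+w/\sqrt n$ to $\theta_0$, and put
$$
q_n(w)=\exp\{w^\top S-\tfrac12w^\top(Q-\tau^{-2}\mathrm{Id})w\}.
$$
The two densities to be compared are proportional to $\pi L_n$ and $\pi q_n$.

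Generate the outcomes from $K$ independent i.i.d. lists of length $n$, one per arm. Fix $w$ and $a$. For the $j$th entry $Y$ of list $a$, let
$$
D_j=\log\frac{p_{\theta_0+w/\sqrt n}(Y\mid a)}{p_{\theta_0}(Y\mid a)}-\frac{w^\top\dot\ell_a(Y)}{\sqrt n}+\frac{w^\top F_aw}{2n}.
$$
Local asymptotic normality (van der Vaart, 1998, Theorem 7.2) gives $\sum_{j\le j_n}D_j\to0$ in $P_0$-probability for every deterministic sequence $j_n\le n$. In particular, all the $D_j$ are finite with probability tending to one. Ottaviani's maximal inequality then gives $\max_{i\le n}|\sum_{j\le i}D_j|\to0$.

The martingale sum $S$ has bounded second moment, so it is tight. Consequently $L_n(w)-q_n(w)\to0$ in $P_0$-probability.

By Le Cam's first lemma, the law of the lists under $\theta_0+w/\sqrt n$ is contiguous to their law under $P_0$. The same is therefore true of the law of $H$, and of its mixture over $W$. Contiguity also makes $L_n(w)$ uniformly integrable under $P_0$.

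For any $B>0$,
$$
\int\pi|L_n-q_n|\le\int\pi\min(|L_n-q_n|,B)+\int\pi(L_n-B)^++\int\pi\,(e^{w^\top S}-B)^+ .
$$
The first term tends to zero in mean. The upper limit of the mean of the second tends to zero as $B\to\infty$, by uniform integrability and dominated convergence. The third is small in probability for large $B$, because $S$ is tight. Hence $\int\pi|L_n-q_n|\to0$ in $P_0$-probability.

By Jensen's inequality, $\int\pi q_n$ is bounded away from zero. The normalized densities therefore also have $L^1$ distance tending to zero. Contiguity transfers this convergence to the marginal law of $H$, which proves the claim.

Now simulate $H$, observe $C\sim N(h,V^{-1})$, put $U=C-\gamma M$, and simulate the second stage from $U$. As in Section S1, this would reproduce the decision of $\mathcal T$ exactly if the posterior were $N(M,Q^{-1})$. For large $n$ the total variation error is thus at most $\eta/4$, uniformly in $h$.

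**Step 3: choice of the allocation.** Round each $N_a/n+\beta/K$ up to a multiple of $\beta/K$. The rounded values sum to at most $1+2\beta$. Normalize them to a probability vector $\lambda$, which ranges over a finite set of strictly positive vectors not depending on $n$. Write $F=\sum_a\lambda_aF_a$. For large $n$,
$$
V\preceq c_\beta F,\qquad c_\beta=\frac{1+2\beta}{(1-2\beta)^2}.
$$
The total variation distance between $N(h,(1+\beta)F^{-1})$ and $N(h,c_\beta^{-1}F^{-1})$ depends only on $\beta$ and $d$. Choose $\beta$ so that it is at most $\eta/4$. An observation from the second law becomes $C$ after adding $N(0,V^{-1}-c_\beta^{-1}F^{-1})$ noise. It remains to produce an observation from the first law, with error at most $\eta/4$.

**Step 4: the real trial.** Assign the $n$ real patients independently with probabilities $\lambda$. Let $\chi(a,y)=\dot\ell_a(y)\mathbb 1\{\|\dot\ell_a(y)\|\le B\}$ and
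$$
Z=F^{-1}n^{-1/2}\sum_t\{\chi(A_t,Y_t)-\mathbb E_0\chi\}.
$$
Since $\chi$ is bounded, differentiability in quadratic mean gives
$$
\mathbb E_\theta\chi-\mathbb E_0\chi=\mathbb E_0[\chi\dot\ell^\top](\theta-\theta_0)+o(\|\theta-\theta_0\|).
$$
Take any sequence of paths in $\mathcal D_n(h_n,r')$ with $h_n\to h$. By the Lindeberg theorem, $Z$ converges weakly to
$$
N\big(F^{-1}\mathbb E_0[\chi\dot\ell^\top]h,\ F^{-1}\mathrm{Var}_0(\chi)F^{-1}\big).
$$
As $B\to\infty$ this law tends to $N(h,F^{-1})$ in total variation, uniformly over $\|h\|\le b$ and the finitely many $\lambda$.

Add independent $N(0,\beta F^{-1})$ noise to $Z$. By Scheffé's lemma, the weak convergence becomes convergence in total variation. Fix $B$ large. A subsequence argument shows that, for large $n$, the result is within $\eta/4$ of $N(h,(1+\beta)F^{-1})$, uniformly over the paths and $\|h\|\le b$.

The real assignments depend only on simulated quantities, so the protocol is nonadaptive. The errors in Steps 2–4 sum to at most $3\eta/4$. ∎

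### S3 Masking with binary outcomes

An approximation in total variation is too crude for Example 2. We use an exact comparison that needs only a bound on the curvature. Its Lipschitz estimate is a one-dimensional form of Caffarelli's (2000) contraction theorem.

**Lemma S1.** *Let $W$ have density $p=e^{-u}$ on $\mathbb R$, with $0\le u''\le v$, and let $\Delta>0$. A single Markov kernel maps $N(0,1)$ to the law of $W$ and $N(\Delta\sqrt v,1)$ to the law of $W-\Delta$.*

*Proof.* Let $G$ be the CDF of $W$. Fix $x$, and put $c=u'(x)/\sqrt v$ and $\alpha=p(x)/\{\sqrt v\,\phi(c)\}$. Taylor's theorem gives
$$
p(x+z)\ge\alpha\sqrt v\,\phi(c+\sqrt v\,z)\quad\text{for all }z .
$$
Integrating over each half-line yields $G(x)\ge\alpha\Phi(c)$ and $1-G(x)\ge\alpha\bar\Phi(c)$. Thus $\alpha\le1$, and $G(x)=\alpha\Phi(c)+(1-\alpha)q$ for some $q\in[0,1]$.

The function $\phi\circ\Phi^{-1}$ is concave and nonnegative. Therefore
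$$
\phi(\Phi^{-1}(G(x)))\ge\alpha\phi(c)=p(x)/\sqrt v,
$$
which means that $\Phi^{-1}\circ G$ is $\sqrt v$-Lipschitz.

By log-concavity, the most powerful tests of $W$ against $W-\Delta$ reject on half-lines $(-\infty,x]$. Such a test has level $G(x)$ and power
$$
G(x+\Delta)\le\Phi\big(\Phi^{-1}(G(x))+\Delta\sqrt v\big).
$$
The right side is the optimal power at the same level in the Gaussian pair. For two pairs of distributions, domination of the optimal power at every level implies the existence of the required kernel (Blackwell, 1953). ∎

For the next lemma, consider a sequence of problems with
$$
\varepsilon\to0,\qquad\Lambda\to\infty,\qquad\log K\le\Lambda,\qquad\liminf\frac{n\varepsilon^2}{K\Lambda}>0 .
$$
Fix $\eta\in(0,1/4)$. Let $m=\lfloor(1-\eta)n\rfloor$, $\tau^2=\varepsilon/(6\Lambda)$ and $f(w)=1/(1+e^{-w})$. Run the first stage of a given protocol with success probabilities $f(W_a)$, where the $W_a$ are independent $N(0,\tau^2)$. Put $\nu_a=KN_a/n$, so that $\sum_a\nu_a\le K$.

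For fixed $x>0$, let $\Delta=4(1+2\eta)x\varepsilon/\gamma$ and $s_a=\Delta(N_a/4+\tau^{-2})^{1/2}$. Since $\tau^{-2}=o(n/K)$,
$$
s_a^2=4x^2\,\frac{n\varepsilon^2}K\,(\beta+o(1))(\nu_a+o(1)),\qquad\beta=\Big(\frac{1+2\eta}{1-\eta}\Big)^2, \tag{2}
$$
with deterministic $o(1)$ terms. Let $I$ be uniform on the arms and independent of $(W,H)$. Let $\mathrm{Err}(H)$ be the smallest error probability for identifying $I$ from independent observations $Z_a\sim N(s_a\mathbb 1\{a=I\},1)$.

**Lemma S2.** *Eventually, some binary table has $\Pr(\mathrm{Reg}>x\varepsilon)\ge\mathbb E[\mathrm{Err}(H)]-3e^{-2\Lambda}$.*

*Proof.* Put $B_a=W_a-\Delta\mathbb 1\{a=I\}$. Let $p_{t,a}=f(W_a)$ for $t\le m$. For $t>m$, let
$$
p_{t,a}=\frac12-\frac\gamma{1-\gamma}\Big(f(B_a)-\frac12\Big),
$$
truncated to $[0,1]$. Draw independent uniform variables $\xi_t$ and set $y_{t,a}=\mathbb 1\{\xi_t\le p_{t,a}\}$. The whole table is drawn before the trial. Only one entry per row is observed, so given $(W,I)$ the outcomes are Bernoulli with probabilities $p_{t,A_t}$.

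Given $H$, the $W_a$ are independent. The negative log-density of $W_a$ has second derivative in $[0,N_a/4+\tau^{-2}]$. By Lemma S1, the vector $(B_a)$ can be generated from $H$ and $(Z_a)$ without knowing $I$. The second stage can in turn be generated from $H$ and $(B_a)$. Hence $\Pr(\hat A\ne I)\ge\mathbb E[\mathrm{Err}(H)]$.

Except with probability $2Ke^{-3\Lambda}\le2e^{-2\Lambda}$, we have $\max_a|W_a|\le\sqrt\varepsilon$. On this event there is eventually no truncation, and all $p_{t,a}$ equal $\tfrac12+O(\sqrt\varepsilon)$. The time average of $p_{t,a}$ is exactly $\tfrac12$ for $a\ne I$. For arm $I$ it exceeds $\tfrac12$ by
$$
\gamma\{f(B_I+\Delta)-f(B_I)\}=(1+o(1))\gamma\Delta/4\ge(1+\eta)x\varepsilon .
$$
Given $(W,I)$, the differences $y_{t,I}-y_{t,a}$ are independent over $t$ and bounded by one. Their variances are at most $|p_{t,I}-p_{t,a}|=O(\sqrt\varepsilon)$. Bernstein's inequality gives, for a constant $c'>0$,
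$$
\Pr\big(\mu_I-\mu_a\le x\varepsilon\text{ for some }a\ne I\,\big|\,W,I\big)\le K\exp(-c'n\varepsilon^{3/2})\le e^{-2\Lambda}.
$$
Outside the two exceptional events, $\hat A\ne I$ implies $\mathrm{Reg}>x\varepsilon$. Averaging over the random table completes the proof. ∎

Suppose that a set of $J$ arms, determined by $H$, has $s_a\le s$. Revealing whether $I$ is in this set, and raising its signals to $s$, can only reduce the error. With equal signals, the optimal rule selects the largest $Z_a$. Thus, for every $z$,
$$
\mathrm{Err}(H)\ge\frac JK\,\bar\Phi(z)\,\big\{1-\Phi(s-z)^{J-1}\big\}. \tag{3}
$$

We also need a concentration bound. Suppose that each patient is independently assigned to, and counted for, arm $a$ with probability $\lambda_a$. Define
$$
\hat\mu_a=\frac12+\frac1{n\lambda_a}\sum_{t\text{ counted for }a}\Big(Y_t-\frac12\Big),\qquad e_a=\hat\mu_a-\mu_a,\qquad\psi(z)=\frac{z^2}8e^{|z|/2}.
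$$
For $y\in[0,1]$ we have $e^{z(y-1/2)}-1\le z(y-\tfrac12)+\psi(z)$. Each patient is counted for at most one arm. Applying $1+u\le e^u$ to each patient therefore gives
$$
\mathbb E\exp\Big(\sum_an\lambda_az_ae_a\Big)\le\exp\Big(\sum_an\lambda_a\psi(z_a)\Big). \tag{4}
$$
Taking a single nonzero $z_a$, equal to $\pm4x$ or $\pm x$, yields
$$
\Pr(\pm e_a\ge x)\le e^{-2n\lambda_ax^2(2-e^{2x})},\qquad\Pr(\pm e_a\ge x)\le e^{-n\lambda_ax^2/2}\quad(0\le x\le1). \tag{5}
$$

### S4 Proof of Proposition 3

**Upper bound.** Let $*$ be a best arm, $l'=\log(2/\delta)$ and $N=(2-e^{2\varepsilon})n/K$. The function $\Psi$ is increasing and homogeneous, and $l'/l\to1$. Hence eventually $N\varepsilon^2\ge\Psi(k,l')$.

If $\mathrm{Reg}>\varepsilon$, then $e_a-e_*\ge\varepsilon$ for some $a$. For $0\le x\le\varepsilon/2$, apply (4) with $z_a=4(\varepsilon-x)$ and $z_*=-4x$. This gives
$$
\Pr(e_a-e_*\ge\varepsilon,\ e_*\ge-x)\le\exp\{-2N(x^2+(\varepsilon-x)^2)\}. \tag{6}
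$$
When $x=\varepsilon/2$, the restriction $e_*\ge-x$ is not needed.

If $l'\ge k$, this last case and a union bound give error probability at most $Ke^{-N\varepsilon^2}\le\delta/2$.

If $l'\le k$, take $x=\varepsilon\sqrt{l'}/(\sqrt k+\sqrt{l'})$. Then $2Nx^2\ge l'$ and $2N(\varepsilon-x)^2\ge k$. By (5) and (6), the error probability is at most $e^{-l'}+Ke^{-l'-k}=\delta$.

**Lower bound.** Increase $\varepsilon$ until $n=cK\Psi/\varepsilon^2$. We still have $\varepsilon\to0$, because $n/(K\Psi)\to\infty$. Apply Lemma S2 with $x=1$ and $\Lambda=k+l$. Choose $\eta$ and $c_1$ so that $c\beta/(1-\eta)<c_1<1$. It suffices to show that, uniformly in $H$,
$$
\log\mathrm{Err}(H)\ge-(1+o(1))c_1l . \tag{7}
$$
Indeed, some table then has error probability at least $\delta^{c_1+o(1)}-3\delta^2>\delta$. Passing to subsequences, we can assume that one of the following cases holds.

*$K$ is constant.* The two least sampled arms satisfy $\nu_a+\nu_b\le2$, so (2) gives $s_a^2+s_b^2\le8c_1\Psi$. Testing between these arms yields $\mathrm{Err}(H)\ge(2/K)\bar\Phi(\sqrt{2c_1\Psi})$. Since $\Psi=(1+o(1))l$, this proves (7).

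*$K\to\infty$ and $l\le k$.* The $J=\lceil\eta K\rceil$ least sampled arms have $\nu_a\le1/(1-\eta)$. Thus (3) holds with $s^2=4c_1\Psi$, that is, $s=\sqrt{2c_1k}+\sqrt{2c_1l}$. Take $z=\sqrt{2c_1l}$. The last factor in (3) tends to one because $c_1<1$, and (7) follows.

*$K\to\infty$ and $l\ge k$.* Use the same $J$, with $s^2=4c_1(k+l)$ and $z=s/2$. Write $p=\bar\Phi(s/2)=\exp\{-(1+o(1))c_1(k+l)/2\}$. By (3),
$$
\mathrm{Err}(H)\ge\frac\eta2\min\{p,(J-1)p^2\}.
$$
Since $k\le l$, $\log(J-1)=k-O(1)$ and $c_1<1$, both terms satisfy (7). ∎

### S5 Proof of Proposition 4

Put $\varepsilon=\sqrt{Kk/n}$, which tends to zero.

**Lower bound.** Take any sequence of protocols. Pass to a subsequence along which the worst-case expected regret divided by $\varepsilon$ converges to some $\rho<\infty$; if there is none, the bound is trivial. Apply Lemma S2 with $\Lambda=k$. The law of $H$ does not depend on $x$.

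Put $c=(1-\eta)/(2\beta)$, and let $J$ count the arms with $\nu_a<c/x^2$. By (2), these arms have $s_a^2\le2k(1-\eta+o(1))$. If $J\ge\eta K$, then (3) with $z=-k^{1/4}$ gives $\mathrm{Err}(H)\ge J/K-o(1)$. In all cases, therefore, $\mathrm{Err}(H)\ge J/K-\eta-o(1)$. Since $\mathbb E[J/K]=\Pr(\nu_I<c/x^2)$, Lemma S2 gives
$$
\limsup\Pr(\nu_I<c/x^2)\le\rho/x+\eta\qquad\text{for every }x>0. \tag{8}
$$
Use $\mathbb E\nu_I\le1$, the substitution $u=c/x^2$, and Fatou's lemma:
$$
1\ge\int_0^\infty\Big(1-\eta-\rho\sqrt{u/c}\Big)^+du=\frac{(1-\eta)^3c}{3\rho^2}.
$$
Letting $\eta\to0$ gives $\rho^2\ge1/6$.

Under independent uniform assignment, $\nu_I\to1-\eta$ in probability. Then (8) with $x=\sqrt c$ gives $\rho\ge(1-\eta)\sqrt c$, and hence $\rho^2\ge1/2$.

**Upper bound.** Fix $\eta\in(0,1/2)$. Draw independent uniform variables $u_a$ on $[0,1]$, and set
$$
v_a=3\max(u_a,\eta)^2,\qquad\lambda_a=\frac{v_a}{\max\{\sum_bv_b,\ (1+\eta)K\}}\ge\frac{\eta^2}K .
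$$
Assign and count patients independently with these probabilities. With the remaining probability, a patient receives arm 1 and is not counted. Select the arm that maximizes $\hat\mu_a-w_a$, where
$$
w_a=(1+\eta)\sqrt{\frac k{2n\lambda_a}}=O(\varepsilon).
$$
Let $*$ be a best arm, and define
$$
G=\Big\{\sum_{a\ne*}v_a\le(1+\eta)K-3\Big\},\qquad E=\{e_a\le w_a\text{ for all }a,\ e_*\ge-\eta w_*\}.
$$
Since $\mathbb Ev_a=1+2\eta^3<1+\eta$, we have $\Pr(G)\to1$. The first bound in (5) gives $\Pr(E)\to1$, uniformly over tables.

Put $X=\mu_*-\max_{a\ne*}(\hat\mu_a-w_a)$. On $E$, if $\hat A\ne*$, then
$$
0\le\mathrm{Reg}\le X\le(1+\eta)w_* .
$$
Condition on $(u_a)_{a\ne*}$ in $G$. Then $\lambda_a=v_a/\{(1+\eta)K\}$ for every $a$. The law of the counted data on the other arms does not involve $u_*$, so $X$ is independent of $u_*$. Moreover,
$$
(1+\eta)w_*\le\frac{(1+\eta)^{5/2}\varepsilon}{\sqrt6\,u_*}.
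$$
Integrating over $u_*$ gives
$$
\mathbb E[\mathrm{Reg}\,\mathbb 1_{E\cap G}]\le(1+\eta)^{5/2}\varepsilon/\sqrt6 .
$$
In every case, $\mathrm{Reg}\le\min\{1,\ w_*+2\max_a|e_a|\}$. The second bound in (5) and a union bound yield $\mathbb E[\mathrm{Reg}^2]=O(\varepsilon^2)$. By the Cauchy–Schwarz inequality, the complement of $E\cap G$ contributes $o(\varepsilon)$. Letting $\eta\to0$ slowly completes the proof. ∎

### S6 Proof of Proposition 5

We use the standard change-of-measure inequality (see Kaufmann et al., 2016). If $g$ and $g'$ are proper with different best arms, and $\mathfrak e(g')>0$, then
$$
\mathfrak e(g)\le\liminf_n\frac1{2\sigma^2n}\,\mathbb E_{g'}\sum_t\{g'_{A_t}(t/n)-g_{A_t}(t/n)\}^2. \tag{9}
$$
To obtain it, apply $\mathrm{KL}(P',P)\ge P'(E)\log\{1/P(E)\}-\log2$ to the event $E$ that the best arm of $g'$ is selected. Here $P'(E)\to1$.

Let $n_a$ denote the final size of arm $a$. We first show that, for every step function $f$ and every pair $a\ne b$,
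$$
\mathbb E_f(n_a+n_b)/n\to2/K. \tag{10}
$$
Fix $\gamma\in(0,1)$ and $z\in(0,\gamma)$. Let $g'$ equal $f$ on $(0,\gamma]$. On $(\gamma,1]$, let $g'$ be constant, chosen so that the averages are $z$ for arm $b$, $0$ for arm $a$, and $-3$ for all other arms. Obtain $g$ from $g'$ by adding $1$ to arm $a$ and subtracting $1$ from arm $b$ on $(0,\gamma]$. Then $a$ is best under $g$, with $\Delta(g)=2\gamma-z$.

The first $\lfloor\gamma n\rfloor$ patients have the same law under $f$ and $g'$. The hypothesis and (9) therefore give
$$
\frac{(2\gamma-z)^2}{4K\sigma^2}\le\liminf_n\frac{\mathbb E_f(n_a+n_b)}{2\sigma^2n}.
$$
Letting $\gamma\to1$ and $z\to0$ shows that the lower limit in (10) is at least $2/K$. The average of $(n_a+n_b)/n$ over all pairs is exactly $2/K$, so (10) follows.

Now take any proper $g$, with best arm $a$ and a second best arm $b$. Obtain $g'$ by lowering arm $a$ and raising arm $b$ by the constant $\Delta(g)/2+z$. By (9), and (10) with $f=g'$,
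$$
\mathfrak e(g)\le\frac{(\Delta(g)/2+z)^2}{K\sigma^2}.
$$
Letting $z\to0$ gives $\mathfrak e(g)\le\mathfrak e_0(g)$. If $g$ is constant, every path used in the argument has at most one change point. ∎
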